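# Almost every symmetric tensor and weighted hypergraph is determined by its spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of a tensor of order $r\ge3$ can be recovered from its characteristic polynomial. Every spectrum is shared by only finitely many symmetric tensors. Outside exactly three formats, a general symmetric tensor is determined by its spectrum up to permutations and roots of unity. The same holds for a general weighted $r$-uniform hypergraph with enough vertices. We also determine the dimension of the general isospectral set of nonsymmetric tensors. In particular, we prove both conjectures of Galuppi, Gesmundo, Turatti and Venturello.

## 1. Introduction

We work over $\mathbb C$, with $r\ge3$ and $n\ge2$. "General" means outside a proper Zariski closed subset.

A tensor of order $r$ and dimension $n$ defines a polynomial map $A(x)_i=\sum a_{ii_2\dots i_r}x_{i_2}\cdots x_{i_r}$. An eigenpair is a solution of $A(x)=\lambda x^{[r-1]}$ with $x\neq0$, where $x^{[r-1]}=(x_i^{r-1})_i$. The eigenvalues are the roots of the characteristic polynomial
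$$\phi_A(\lambda)=\operatorname{Res}\big(\lambda x^{[r-1]}-A(x)\big).$$
It is monic of degree $D=n(r-1)^{n-1}$, and its coefficient of $\lambda^{D-k}$ is homogeneous of degree $k$ in $A$ [Q]. Let $\Phi(A)\in\mathbb C^D$ be the list of nonleading coefficients.

Let $S$ be the space of forms of degree $r$ in $x_1,\dots,x_n$, and put $F=\frac1r\sum x_i^r$. Symmetric tensors correspond to $A=\nabla f$ with $f\in S$, and the eigenvalue equation becomes $\nabla f=\lambda\nabla F$. The adjacency tensor [CD] of an $r$-uniform hypergraph with edge weights $w_e$ corresponds to
$$f=\sum_{|e|=r} w_ex^e,\qquad x^e=\prod_{i\in e}x_i .$$
So weighted hypergraphs form the subspace $L\subset S$ of multilinear forms.

The stabilizer of $F$ in $GL_n$ is the group $G$ of monomial matrices whose nonzero entries are $r$th roots of unity. Call $f$ and $f\circ\tau$ *equivalent* for $\tau\in G$. Equivalent forms are cospectral, and a general equivalence class has $r^{n-1}n!$ elements. Equivalent hypergraphs with nonnegative weights are isomorphic, as one sees by taking absolute values.

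### Previous results

Much is known about computing $\phi$. Clark and Cooper [CC] gave a combinatorial formula for its coefficients. Li, Su and Fallat [LSF] factored it for hypertrees into matching polynomials of subtrees. Doğan, Tsigaridas and Zafeirakopoulos [DTZ] proved the Qi and Hu–Ye conjectures on the multiplicities of its roots.

Much less is known about what $\phi$ determines. Some special hypergraphs are determined by their spectra [BZW]. Ye and Hu [YH] showed that $\Phi$, on the space of all maps $A$, is dominant exactly when $n=2$ or $(n,r)\in\{(3,3),(4,3),(3,4)\}$.

Galuppi, Gesmundo, Turatti and Venturello [GGTV] conjectured that in all other cases the general fiber has pure dimension $n-1$ (their Conjecture 1.2). They also conjectured that every fiber of $\Phi|_S$ is finite (Conjecture 1.3), and proved this for $n=2$ and for $(n,r)=(3,3)$. Finally, they suggested that the general fiber of $\Phi|_S$ should be one equivalence class. They confirmed this numerically for $(2,5)$ and $(2,6)$, but found 24 points for $(2,3)$ and $(2,4)$, and left the last value unexplained. Their $(n,d)$ is our $(n-1,r)$.

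### New results

**Theorem 1.** *A complex symmetric tensor of order $r\ge3$ whose eigenvalues are all zero is zero. The map $\Phi:S\to\mathbb C^D$ is a finite morphism. In particular, every characteristic polynomial is shared by only finitely many symmetric tensors.*

**Theorem 2.** *If $(n,r)\notin\{(2,3),(2,4),(3,3)\}$ and $f\in S$ is general, then every $g\in S$ with $\phi_g=\phi_f$ is equivalent to $f$. This fails in the three excluded cases. There the general fiber has at least $24$, $24$ and $51840$ points, while an equivalence class has at most $6$, $8$ and $54$.*

**Theorem 3.** *Let $r\ge4$ and $n>2r$, or let $r=3$ and $n\ge13$. If $f\in L$ is a general weighted hypergraph, then every $g\in L$ with $\phi_g=\phi_f$ is equivalent to $f$.*

Thus, if the weights are nonnegative and have a joint density, then almost surely the hypergraph is determined up to isomorphism by its spectrum among all nonnegatively weighted hypergraphs. Theorem 3 does not follow from Theorem 2, since $L$ is a proper subspace consisting of singular forms. We do not settle the corresponding question for weights in $\{0,1\}$.

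**Theorem 4.** *Let $n\ge3$ and $(n,r)\notin\{(3,3),(4,3),(3,4)\}$. On the space of all homogeneous maps $A$ of degree $r-1$, the general fiber of $\Phi$ has pure dimension $n-1$.*

Theorems 1 and 4 are the two conjectures of [GGTV]. All four statements fail for matrices.

## 2. Proof of Theorem 1

A form is *nonsingular* if its partial derivatives have no common nontrivial zero. We use the following consequence of the exactness of the Koszul complex.

**(K)** If $m$ forms of the same degree $\ge2$ in $m$ variables have no common nontrivial zero, then they satisfy no nonzero relation with linear coefficients.

**Proposition 5.** *Let $P_0,f\in S$. If $P_t=P_0+tf$ is nonsingular for every $t\in\mathbb C$, then $f=0$.*

*Proof.* **Step 1: $f$ lies in the Jacobian ideal of every $P_t$.** Choose $N=kr\ge n$ with $k\ge2$. The forms $\tilde P_t=P_t+x_{n+1}^r+\dots+x_N^r$ define a smooth projective family $X_t\subset\mathbb P^{N-1}$ over $\mathbb C$. Its monodromy is trivial. By the theorem of the fixed part [De, §4.1], the Hodge filtration $\mathrm{Fil}^\bullet$ on $H^{N-2}(X_t)$ is therefore constant.

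Let $\Omega=\sum(-1)^ix_i\,dx_1\cdots\widehat{dx_i}\cdots dx_N$. By Griffiths' theorem [Gr], if $1\le j\le N-1$ and $\deg Q=jr-N$, then the residue of $Q\Omega/\tilde P_t^{\,j}$ lies in $\mathrm{Fil}^{N-1-j}$. It lies in $\mathrm{Fil}^{N-j}$ if and only if $Q$ is in the Jacobian ideal of $\tilde P_t$.

The residue of $\Omega/\tilde P_t^{\,k}$ lies in the constant space $\mathrm{Fil}^{N-1-k}$. So does its $t$-derivative, the residue of $-kf\Omega/\tilde P_t^{\,k+1}$. Hence $f$ is in the Jacobian ideal of $\tilde P_t$. Now set the extra variables to zero.

**Step 2: the family is polynomially trivial.** By Step 1, $f(x)=\nabla P_t(x)\cdot\xi(t)x$ for some matrix $\xi(t)$. By (K) this linear system for $\xi(t)$ has a unique solution for every $t$, so $\xi$ is entire.

Solve $g'=-\xi g$ with $g(0)=I$. Then $g$ is entire and invertible, and $\frac d{dt}P_t(g(t)x)=0$. Thus $P_t\circ g(t)=P_0$.

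By (K), the stabilizer of $P_0$ has zero Lie algebra, so it is finite. The variety $\{(t,g)\in\mathbb C\times GL_n:P_t\circ g=P_0\}$ therefore has dimension one. Hence the entries of $g(t)$ are algebraic functions. Being entire, they are polynomials. As $\det g$ has no zeros, $\det g=1$. Putting $\gamma=g^{-1}$, we obtain
$$P_t(x)=P_0(\gamma(t)x),\qquad \gamma\in SL_n(\mathbb C[t]),\quad\gamma(0)=I.$$

**Step 3: $\gamma$ has degree at most one.** We use a weight argument of Hilbert–Mumford type. The Smith normal form over $\mathcal O=\mathbb C[[1/t]]$ gives
$$\gamma=u\operatorname{diag}(t^{m_1},\dots,t^{m_n})\,v,$$
where $u,v\in GL_n(\mathcal O)$ and $m_1\ge\dots\ge m_n$ are integers with sum zero. The form
$$(P_0\circ u)(t^{m_1}x_1,\dots,t^{m_n}x_n)=P_t(v^{-1}x)$$
has coefficients in $t\mathcal O$. So every monomial $x^a$ of the nonsingular form $\bar P=P_0\circ u(\infty)$ satisfies $\sum m_ia_i\le1$.

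At least $k$ partial derivatives of $\bar P$ are not identically zero on the span of the first $k$ coordinate vectors. Otherwise they would have a common nontrivial zero there. One of these derivatives has index at most $n+1-k$. Hence
$$(r-1)m_k+m_{n+1-k}\le1 .$$

Let $k\le(n+1)/2$. If $m_k\ge1$, this gives $m_k+m_{n+1-k}\le1-m_k\le0$. If $m_k\le0$, the same sum is nonpositive by monotonicity. Since $\sum m_i=0$, all these sums vanish. Taking $k=1$ gives $m_1\le1$. So $\gamma=I+t\eta$ for a constant matrix $\eta$.

**Step 4: $\eta=0$.** Let $T$ be the symmetric multilinear form of $P_0$. Since $r-1\ge2$, the coefficient of $t^{r-1}$ in $P_0(x+t\eta x)=P_t(x)$ vanishes:
$$T(x,\eta x,\dots,\eta x)=0.$$
Replacing $x$ by $x+z$ shows that $T(z,\eta x,\dots,\eta x)=0$ for all $z\in\ker\eta$.

Suppose $\eta\ne0$. Take a basis $b_1,\dots,b_s$ of a complement to $\ker\eta$. Put $x=\sum c_jb_j$ and $Q_j(c)=T(b_j,\eta x,\dots,\eta x)$. Then $\sum c_jQ_j=0$, so by (K) the $Q_j$ have a common zero $c\neq0$. For this $c$ we have $\eta x\ne0$ and $\nabla P_0(\eta x)=0$, a contradiction. Thus $\eta=0$ and $f=0$. ∎

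If all eigenvalues of $f$ are zero, then $F+tf$ is nonsingular for all $t$, so $f=0$. The components of $\Phi|_S$ are therefore homogeneous polynomials whose only common zero is $0$. By the Nullstellensatz and the graded Nakayama lemma, $\Phi|_S$ is finite. This proves Theorem 1. ∎

We record two consequences. First, the spectral radius is continuous, absolutely homogeneous and positive on $S\setminus\{0\}$. It is therefore comparable to a norm, so there is a constant $C$ such that
$$\phi_f=\phi_g\ \Longrightarrow\ \|g\|\le C\|f\|. \tag{1}$$

Second, let $V\subseteq S$ be a subspace and consider $\{(f,g)\in V\times V:\phi_f=\phi_g\}$. Both projections to $V$ are finite. Call an irreducible component of dimension $\dim V$ a *cospectral correspondence* on $V$. It maps onto $V$ under both projections. For general $f$, every cospectral pair $(f,g)$ lies on such a component. To prove generic uniqueness, it thus suffices to show that a general point of each cospectral correspondence is an equivalent pair, since equivalence is a closed condition.

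## 3. Proof of Theorem 2

We show that $\Phi|_S$ is an immersion outside codimension two. This will force every cospectral correspondence to be linear.

### 3.1 Eigenvectors in codimension one

Let $Z_f\subset\mathbb P^{n-1}$ be the scheme defined by the $2\times2$ minors of the matrix with rows $\nabla f,\nabla F$. Since $\nabla F$ vanishes nowhere, $Z_f$ is isomorphic to the scheme of eigenpairs. Away from $\{F=0\}$ it is the critical scheme of $f/F$. As a set, it is the disjoint union of the schemes $\Sigma_\lambda=\{\nabla(f-\lambda F)=0\}$.

A singular point of a form is a *node* if its quadratic part in an affine chart is nondegenerate. It is a *cusp* if that part has a one-dimensional kernel on which the cubic part is nonzero. Call an eigenvalue $\lambda$ *ordinary* if $\Sigma_\lambda$ is a single node lying off $\{F=0\}$.

**Lemma 6.** *For $f$ outside a subvariety of codimension at least two, at most one eigenvalue is not ordinary. If there is one, the part of $Z_f$ belonging to it has length two.*

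*Proof.* Consider forms having one of the following:

1. a singular point that is neither a node nor a cusp;
2. a cusp on $\{F=0\}$;
3. a node on $\{F=0\}$ whose Hessian $H$ satisfies $H^{-1}(dF,dF)=0$;
4. two singular points, one of which lies on $\{F=0\}$.

Forms of degree $r\ge3$ realize arbitrary 3-jets at one point and arbitrary 1-jets at two points. With the points fixed, these conditions have codimension at least $n+2$, $n+1$, $n+1$ and $2n$. The points vary in families of dimension $n-1$, $n-2$, $n-2$ and $2n-3$. So each locus has codimension at least three. After discarding a set of $f$ of codimension at least two, we may assume that no $f-\lambda F$ lies in these loci.

Define a *defect* of $f$ to be a subscheme $\xi$ of some $\Sigma_\lambda$ that either has length two or is a reduced point on $\{F=0\}$. An eigenvalue without a defect is ordinary. By conditions 1, 2 and 4, defects of length two avoid $\{F=0\}$.

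We claim that the forms $f$ with two distinct defects $\xi,\xi'$ have codimension at least two. If not, generic smoothness gives a germ of smooth hypersurface $R\subset S$ along which two such defects and their eigenvalues vary holomorphically, with constant type.

Differentiate $\nabla(f-\lambda F)(x)=0$ in a direction $h\in T_fR$, for $x\in\xi$. Pair the result with $x$ and, if $\xi$ is nonreduced, with its tangent vector. Both vectors lie in the kernel of the matrix of second derivatives of $f-\lambda F$ at $x$. We obtain
$$(h-\dot\lambda F)|_\xi=0. \tag{2}$$

Let $\langle\xi\rangle\subset S^*$ be the space of functionals that factor through restriction to $\xi$. It contains a nonzero functional $\nu_\xi$ with $\nu_\xi(F)=0$. This functional does not come from a proper subscheme of $\xi$, because defects of length two avoid $\{F=0\}$. By (2), $\nu_\xi$ annihilates the hyperplane $T_fR$. The same holds for $\nu_{\xi'}$, so the two are proportional.

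The scheme $\xi\cup\xi'$ has length at most $4\le r+1$, so it imposes independent conditions on $S$. Thus $\langle\xi\rangle\cap\langle\xi'\rangle=\langle\xi\cap\xi'\rangle$. This forces $\xi=\xi\cap\xi'=\xi'$ and proves the claim.

Suppose now that $f$ has exactly one defect, with eigenvalue $\lambda$. Then $\Sigma_\lambda$ consists of two nodes off $\{F=0\}$, or one cusp off $\{F=0\}$, or one node on $\{F=0\}$. In the first two cases the critical scheme of $f/F$ there has length two.

In the third case put $g=f-\lambda F$, and use an affine chart centered at the node. The eigenpairs $(x,\lambda+s)$ are defined by $d(g-sF)=0$ and $g-sF=0$. The first equations give $x=sH^{-1}dF+O(s^2)$. The last becomes
$$-\tfrac12H^{-1}(dF,dF)\,s^2+O(s^3)=0.$$
Since condition 3 is excluded, the length is again two. ∎

**Lemma 7.** *If $(n,r)\notin\{(2,3),(2,4),(3,3)\}$, the differential of $\Phi|_S$ is injective at every $f$ as in Lemma 6.*

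*Proof.* Suppose $d\Phi_f(h)=0$. Let $\lambda_0$ be ordinary, with eigenvector $x$. By compactness and the implicit function theorem, $f+\varepsilon h$ has a unique eigenvalue $\lambda(\varepsilon)$ near $\lambda_0$. It is holomorphic in $\varepsilon$, with $\lambda'(0)=h(x)/F(x)$. Locally, $\phi_{f+\varepsilon h}(z)$ is a power of $z-\lambda(\varepsilon)$ times a unit. Its $\varepsilon$-derivative vanishes at $0$, so $\lambda'(0)=0$ and $h(x)=0$.

Thus $h$ vanishes on $Z_f$ except possibly on a part $Z'$ of length at most two.

The ideal $I$ of minors has the expected codimension $n-1$, so the Eagon–Northcott complex resolves it [E, §A2.6]. Consequently $\mathbb C[x]/I$ is Cohen–Macaulay of dimension one, and $I$ is saturated. The minors have degree $2r-2$, and the relations among them are generated by relations with coefficients of degree $r-1$. In particular, $h\ell\in I$ for every form $\ell$ vanishing on $Z'$.

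If $n=2$ and $r\ge5$, take $\ell\ne0$ quadratic. If $n\ge3$ and $r\ge4$, take $\ell\neq0$ linear. In both cases $\deg h\ell<2r-2$, so $h=0$.

If $r=3$ and $n\ge4$, two independent linear forms $\ell_1,\ell_2$ vanish on $Z'$. Each quartic $h\ell_j$ is a combination of the minors with a constant coefficient vector $c_j$. Then $\ell_2c_1-\ell_1c_2$ is a relation with linear coefficients, so it is zero. Hence $c_1=c_2=0$ and $h=0$. ∎

### 3.2 Uniqueness

Assume $(n,r)$ is not one of the three excluded pairs. Let $\Gamma$ be a cospectral correspondence on $S$, with projections $p,q$. Let $B\subset S$ be the closed set where $d\Phi$ is not injective. By Lemmas 6 and 7 and finiteness, $p(q^{-1}B)$ is closed of codimension at least two. Its complement $U$ is therefore simply connected.

Take $(f,g)\in p^{-1}U$. Since $\Phi$ is an embedding near $g$, the variety $\Gamma$ is locally contained in the graph of a holomorphic map $f\mapsto g$. By dimension it equals that graph. So $p^{-1}U\to U$ is a proper local isomorphism, hence a covering. It is connected because $\Gamma$ is irreducible, so it is an isomorphism.

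By Hartogs' theorem, $q\circ p^{-1}$ extends to an entire map $\psi:S\to S$ with $\phi_{\psi(f)}=\phi_f$. By (1) and Liouville's theorem, $\psi$ is linear. By Theorem 1 it is invertible.

The map $\psi$ preserves the hypersurface $\{f:\phi_f(0)=0\}$ of singular forms, which is the dual variety of the Veronese embedding of $\mathbb P^{n-1}$. By biduality, the transpose of $\psi$ preserves the Veronese variety. Automorphisms of $\mathbb P^{n-1}$ are linear, so $\psi(f)=f\circ\tau$ for some $\tau\in GL_n$, after absorbing a scalar into $\tau$.

Finally, every eigenvalue of $\psi(F)$ equals $1$. Theorem 1 applied to $\psi(F)-F$ gives $\psi(F)=F$. Hence $\tau\in G$, as required.

### 3.3 The three exceptions

Suppose a map $\mathbb C^N\to\mathbb C^N$ has homogeneous components whose only common zero is $0$. Then it is finite and surjective, and by Bézout's theorem its degree is the product of their degrees.

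For $(2,3)$, this applies to $\Phi$ itself and gives degree $4!=24$, as in [GGTV].

For $(2,4)$, the discriminant is a linear combination of $I_2^3$ and $I_3^2$, where $I_2,I_3$ are the classical invariants of degrees two and three, and $I_3(F)=0$. Consider the coefficients of $I_2(\lambda F-f)$ and $I_3(\lambda F-f)$ of positive degree in $f$. They define a map $\mathbb C^5\to\mathbb C^5$ through which $\Phi$ factors. By Theorem 1 it vanishes only at $0$, so it has degree $2!\,3!$. Changing the signs of the coefficients of $I_3(\lambda F-f)$ does not change $\phi_f$. So a general fiber of $\Phi$ has at least $2\cdot2!\,3!=24$ points.

For $(3,3)$, the discriminant is a linear combination of $I_4^3$ and $I_6^2$, where $I_4,I_6$ are the Aronhold invariants, and $I_4(F)=0$. The same construction gives a map $\mathbb C^{10}\to\mathbb C^{10}$ of degree $4!\,6!$. We may multiply $I_4(\lambda F-f)$ by a cube root of unity. So a general fiber has at least $3\cdot4!\,6!=51840$ points. This completes the proof of Theorem 2. ∎

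## 4. Proof of Theorem 3

Here we recover the hypergraph from the first-order variation of its spectrum, in the spirit of generic Torelli theorems [Do]. Call an eigenpair in $\mathbb P^{n-1}\times\mathbb C$ *nondegenerate* if the $n$ eigenvalue equations have invertible Jacobian there. Such pairs continue holomorphically under perturbation. Let $Y_f$ be the set of projective eigenvectors of $f$ with no zero coordinate.

**Lemma 8.** *Let $n>r$ and let $f\in L$ be general.*

*(a) The set $Y_f$ is finite. Its points are nondegenerate, with $\lambda\ne0$ and $F(x)\ne0$. Every other eigenvector has at most $r-2$ nonzero coordinates and eigenvalue zero.*

*(b) No nonzero form of degree at most $r-2$ in each variable vanishes on $Y_f$.*

*Proof.* (a) We may assume all $w_e\neq0$. Let $x$ have support $U$.

Suppose $|U|>r$. Then the map $L\to\mathbb C^n$, $f\mapsto\nabla f(x)$, is onto. Indeed, edges inside $U$ give all of $\mathbb C^U$, and an edge with exactly one vertex $v\notin U$ gives the $v$th coordinate direction. So the triples $(f,x,\lambda)$ with support $U$ form a smooth irreducible scheme of dimension $\dim L+|U|-n$. For general $f$ only $|U|=n$ occurs. Generic smoothness gives finiteness and nondegeneracy. The conditions $\lambda=0$ and $F(x)=0$ define proper closed subsets, which do not dominate $L$.

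If $|U|=r$, the equations force all $x_i^r$, $i\in U$, to be equal. This leaves finitely many $x$, independent of $f$. For each of them, $\partial_vf(x)=0$ with $v\notin U$ is a nontrivial condition on $f$. If $|U|=r-1$, then $\partial_vf(x)\neq0$ for $v\notin U$, so $x$ is not an eigenvector. If $|U|\le r-2$, then $\nabla f(x)=0$.

(b) We construct one $f$ and a finite set $Y\subseteq Y_f$ of nondegenerate eigenvectors, with nonzero eigenvalues, on which no such form vanishes. Only finitely many degrees are involved, so this persists under small perturbations. Being a constructible condition, (b) then holds for general $f$.

We use induction, starting from $n=r$ and $f=x_1\cdots x_r$. Here $Y_f$ is defined by $x_1^r=\dots=x_r^r$ and is reduced. A form of degree less than $r$ in each variable that vanishes on all tuples of $r$th roots of unity is zero.

Given $f$ and $Y$ on $n-1$ vertices, consider $f+\varepsilon^{r-1}x_nm$ with $m=x_1\cdots x_{r-1}$. Substitute $x_n=\varepsilon z$. The equations become
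$$\partial_if+\varepsilon^rz\,\partial_im=\lambda x_i^{r-1}\quad(i<n),\qquad m=\lambda z^{r-1}.$$
At $\varepsilon=0$, each point of $Y$ extends to $r-1$ nondegenerate solutions with distinct nonzero values of $z$. Suppose a form of degree at most $r-2$ in each variable vanishes on all of them. Then its coefficient of each power of $z$ vanishes on $Y$, so the form is zero. This persists for small $\varepsilon\ne0$ and is unaffected by rescaling $z$. ∎

Now let $(f,g)$ be a general point of a cospectral correspondence on $L$. Both $f$ and $g$ are general. Near $(f,g)$ the correspondence is the graph of a biholomorphism $\psi$. Put $\alpha=d\psi_f\in GL(L)$.

Each $x\in Y_f$ gives a holomorphic eigenvalue $\lambda_x$ near $f$, with $d\lambda_x(h)=h(x)/F(x)$. These account for all nonzero eigenvalues, and likewise for $g$. So the finite sets of germs $\{\lambda_x\}_{x\in Y_f}$ and $\{\lambda_y\circ\psi\}_{y\in Y_g}$ coincide. Therefore every $x\in Y_f$ is matched with some $y\in Y_g$, and conversely, so that
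$$\lambda_x(f)=\lambda_y(g),\qquad \frac{h(x)}{F(x)}=\frac{(\alpha h)(y)}{F(y)}\quad\text{for all }h\in L. \tag{3}$$

**Lemma 9.** *There is an invertible monomial matrix $\tau$ with $\alpha h=h\circ\tau$ for all $h\in L$.*

*Proof for $r\ge4$.* Suppose $h_1h_2=h_3h_4$ with $h_i\in L$. By (3), the form $\alpha(h_1)\alpha(h_2)-\alpha(h_3)\alpha(h_4)$ vanishes on $Y_g$. It has degree at most $2\le r-2$ in each variable, so it is zero by Lemma 8(b).

Fix $i\ne j$, and let $m$ range over the nonzero multilinear forms of degree $r-1$ in the other variables. It follows that $\rho_{ij}=\alpha(x_im)/\alpha(x_jm)$ does not depend on $m$. Write $\rho_{ij}=p/q$ in lowest terms, with $\deg p=\deg q=\delta\ge1$. Then
$$\alpha(x_im)=p\,\beta(m),\qquad\alpha(x_jm)=q\,\beta(m)$$
for an injective linear map $\beta$.

The factors of a multilinear form are multilinear and involve disjoint sets of variables. Since $p,q$ are not proportional, together they involve at least $\delta+1$ variables. Hence
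$$\binom{n-2}{n-r-1}=\binom{n-2}{r-1}\le\binom{n-\delta-1}{r-\delta}=\binom{n-\delta-1}{n-r-1},$$
which forces $\delta=1$.

Choosing $m$ to avoid three given variables shows that $\rho_{ij}\rho_{jk}=\rho_{ik}$. Write $\rho_{i1}=p_i/q_i$ for $i\ge2$, with $p_i,q_i$ linear. Each $\rho_{i1}/\rho_{j1}$ is again a ratio of linear forms, so $p_i\propto p_j$ or $q_i\propto q_j$. If two equivalence relations together relate all pairs, then one of them does. So all the $p_i$ are proportional, or all the $q_i$ are.

Thus there are pairwise nonproportional linear forms $\ell_1,\dots,\ell_n$ such that always $\rho_{ij}=\ell_i/\ell_j$, or always $\rho_{ij}=\ell_j/\ell_i$. Exchanging one vertex at a time gives
$$\alpha(x^e)=C\prod_{i\in e}\ell_i\qquad\text{or}\qquad\alpha(x^e)=C\prod_{i\notin e}\ell_i,$$
with a rational function $C$ independent of $e$. Neither the forms $\alpha(x^e)$ nor the products have a common factor, so $C$ is constant. Since $n>2r$, degrees exclude the second case.

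Multilinearity now forces the $n$ forms $\ell_i$ to involve pairwise disjoint sets of variables. So they are multiples of distinct variables.

*Proof for $r=3$.* Let $J=(x_1^2,\dots,x_n^2)$ and $\Lambda=\mathbb C[x]/J$, so that $L=\Lambda_3$. Let $L^3$ be the span of products of three elements of $L$ in $\mathbb C[x]$. It contains every monomial of degree nine with exponents at most three: list its variables in order, with multiplicity, and deal them cyclically to three factors.

*Claim: if $q,q'\in L^3$ and $\lambda q=q'$ on $Y_g$, then $q\in J$.*

By Lemma 8, the eigenvectors outside $Y_g$ are the coordinate points, where $q$ and $q'$ vanish. These points are nondegenerate, because for each $i$ the weights of the edges $\{i,j,k\}$ form a general symmetric matrix with zero diagonal, which is invertible. So the $n$ equations $\lambda x_i^2-\mu\,\partial_ig$ define a reduced finite complete intersection in $\mathbb P^1\times\mathbb P^{n-1}$, on which $\lambda q-\mu q'$ vanishes.

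Twist its Koszul resolution by $\mathcal O(1,9)$. By the Künneth formula, $H^{j-1}(\mathcal O(1-j,9-2j))=0$ for $2\le j\le n$. Therefore
$$\lambda q-\mu q'=\sum c_i(x)(\lambda x_i^2-\mu\,\partial_ig).$$
Comparing coefficients of $\lambda$ proves the claim.

Let $e,e'$ be intersecting triples, possibly equal. Let $e''$ be a triple with $|e\cap e''|\le1$. Choose $i\in e\cap e'$ with $e\cap e'\cap e''\subseteq\{i\}$. On $Y_f$ we have
$$\lambda\,x^ex^{e'}x^{e''}=(\partial_if)\,x^ex^{e'}x^{e''}/x_i^2.$$
The right side has exponents at most three, so it lies in $L^3$. Transfer this identity to $Y_g$ by (3) and apply the claim. We get $\alpha(x^e)\alpha(x^{e'})\alpha(x^{e''})=0$ in $\Lambda$. Only $3n-8$ triples $e''$ were excluded. So multiplication by $\alpha(x^e)\alpha(x^{e'})$ has rank at most $3n-8$ on $\Lambda_3$.

Fix a monomial order. Multiplying a nonzero element of $\Lambda$ by the monomials disjoint from its leading monomial gives products with distinct leading monomials. So a nonzero element of $\Lambda_6$ has rank at least $\binom{n-6}3$ on $\Lambda_3$. This exceeds $3n-8$ for $n\ge13$. Hence $\alpha(x^e)\alpha(x^{e'})=0$ in $\Lambda$.

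Let $L_i$ be the span of the $x^e$ with $i\in e$, and put $W=\alpha(L_i)$. We have shown that $W\cdot W=0$ in $\Lambda$. The leading monomials of $W$ thus form an intersecting family of $\binom{n-1}2$ triples. By the equality case of the Erdős–Ko–Rado theorem, valid for $n>6$, they are the triples through one vertex $j$. Therefore
$$W=\{x_jp+\beta(p)\},$$
where $p$ ranges over the multilinear quadrics not involving $x_j$, the map $\beta$ is linear, and $\beta(p)$ does not involve $x_j$.

The coefficient of $x_j$ in $W\cdot W=0$ gives $p\beta(p')+p'\beta(p)=0$. So $pp'\beta(p'')$ is symmetric in its first two arguments and antisymmetric in its last two, and hence vanishes. Since $n-1\ge7$, the leading monomial argument gives $\beta=0$.

Thus $\alpha(L_i)=L_{\pi(i)}$ for a permutation $\pi$. Intersecting three such spaces gives $\alpha(x^e)=c_ex^{\pi(e)}$. Applying (3) to one matched pair gives $c_e=\prod_{i\in e}c_i$, where $c_i=(F(y)/F(x))^{1/3}x_i/y_{\pi(i)}$. This proves the lemma. ∎

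We can now finish the proof. By (3) and Lemma 9, matched points satisfy $x=\tau y$ in projective space, and then $F(\tau y)=F(y)$. Write $F\circ\tau-F=\sum b_ix_i^r$. Multiplying by the eigenvalue shows that the multilinear form $\sum b_ix_i\partial_ig$ vanishes on $Y_g$. By Lemma 8(b) it is zero. All weights of $g$ are nonzero, so $\sum_{i\in e}b_i=0$ for every $r$-set $e$. Hence $b=0$ and $\tau\in G$.

Finally, (3) with $h=f$ gives $(f\circ\tau)(y)=\lambda_y(g)F(y)=g(y)$ on $Y_g$. By Lemma 8(b), $g=f\circ\tau$. This proves Theorem 3. ∎

## 5. Proof of Theorem 4

Put $d=r-1$. For $n\ge3$, the hypothesis is equivalent to $n(d-1)\ge2d+1$. Let $R=\mathbb C[x]/(x_1^d,\dots,x_n^d)$, identified with the span of the monomials whose exponents are less than $d$. For $\theta\in\mathbb C^n$ put $\delta_\theta=\sum\theta_ix_i\partial_i$.

**Lemma 10.** *There are $P,Q\in R_d$ such that $Q\,\delta_\theta P-P\,\delta_\theta Q$ vanishes in $R_{2d}$ only when $\theta_1=\dots=\theta_n$.*

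*Proof.* Let $d\ge3$. Since $n(d-2)\ge d$, we can choose an exponent vector $b$ with $|b|=d$ and all $b_i\le d-2$. Put $c_i=d-1-b_i\ge1$, so that $\sum c_i\ge d+1$. Let $Q=x^b$, and let $P$ be the sum of all $x^a$ with $|a|=d$ and $a\le c$.

Vanishing gives $\theta\cdot a=\theta\cdot b$ for all such $a$. Given $i\ne j$, choose $0\le a'\le c-\mathbf e_i-\mathbf e_j$ with $|a'|=d-1$. Taking $a=a'+\mathbf e_i$ and $a=a'+\mathbf e_j$ gives $\theta_i=\theta_j$.

If $d=2$, then $n\ge5$. Take $Q=x_1x_2+x_3x_4$ and $P=x_1x_5+\sum_{3\le i<j}x_ix_j$. The coefficient of $x_1x_2x_ix_j$ gives $\theta_i+\theta_j=\theta_1+\theta_2$ for $3\le i<j$. The coefficient of $x_1x_3x_4x_5$ gives $\theta_1+\theta_5=\theta_3+\theta_4$. These equations force all $\theta_i$ to be equal. ∎

Let $N$ be the dimension of the space of maps $A$. For invertible diagonal $T$, the map $T^{-d}A(Tx)$ is cospectral with $A$, and the general orbit has dimension $n-1$ [GGTV]. It remains to find a point where the fiber of $\Phi$ has local dimension at most $n-1$. The image then has dimension $N-(n-1)$, and the theorem follows from the theorem on the dimension of fibers. Holomorphic eigenvalue functions are locally constant on fibers. So it suffices to find such functions whose differentials span a space of dimension at least $N-(n-1)$.

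**Coordinates.** Write $A(x)=Mx^{[d]}+B(x)$, where $M$ is a matrix and the entries of $B$ lie in $R_d$. Suppose $M$ has distinct eigenvalues $\mu_k$, with eigenvectors $v_k=\exp\theta^{(k)}$, where $\theta^{(k)}_1=0$. Exponentials, products and powers of vectors are taken entrywise. Let $u_k$ be the dual basis, and define $P_k\in R_d$ by
$$u_k\cdot B(x)=P_k\big(e^{-\theta^{(k)}/d}x\big).$$
Then $(\mu_k,\theta^{(k)},P_k)_{k=1}^n$ are local coordinates on the space of maps.

**Perturbation.** Replace $B$ by $\varepsilon B$. Fix $k$ and a vector $\zeta$ of $d$th roots of unity. Substitute $x=\zeta z^{1/d}$, with $z$ near $v_k$, $u_k\cdot z=1$, and $v_k^{1/d}=e^{\theta^{(k)}/d}$. Put $B_\zeta(z)=B(\zeta z^{1/d})$. The eigenvalue equations become
$$\lambda=\mu_k+\varepsilon\,u_k\cdot B_\zeta(z),\qquad(\lambda-\mu_l)\,u_l\cdot z=\varepsilon\,u_l\cdot B_\zeta(z)\quad(l\ne k).$$
By the implicit function theorem they have a holomorphic solution with
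$$z=v_k+\varepsilon\sum_{l\ne k}\frac{u_l\cdot B_\zeta(v_k)}{\mu_k-\mu_l}\,v_l+O(\varepsilon^2).$$
Its eigenvalue is
$$\lambda_{k,\zeta}=\mu_k+\varepsilon P_k(\zeta)+\varepsilon^2C_k(\zeta)+O(\varepsilon^3),$$
where
$$C_k=\sum_{l\ne k}\frac{E(P_k,P_l;\theta^{(l)}-\theta^{(k)})}{\mu_k-\mu_l},\qquad E(P,Q;\theta)=\frac1d\Big(\sum_ie^{\theta_i}x_i\partial_iP\Big)\,Q(e^{-\theta/d}x).$$

Expand $\lambda_{k,\zeta}$ in the characters $\zeta^a$, $0\le a_i<d$. Take the coefficients with $|a|=0,d,2d$ and divide them by $1,\varepsilon,\varepsilon^2$ respectively. The resulting functions extend holomorphically to $\varepsilon=0$. There they equal $\mu_k$, the coefficients of $P_k$, and the coefficients of the image $\bar C_k\in R_{2d}$.

It therefore suffices to show that, at some point, $(\bar C_2,\dots,\bar C_n)$ has injective differential with respect to $(\theta^{(2)},\dots,\theta^{(n)})$. Only the $n-1$ coordinates $\theta^{(1)}$ are then unaccounted for, so the rank is at least $N-(n-1)$ for small $\varepsilon\ne0$.

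**Rank.** Take $P_1=Q$ and $P_2=\dots=P_n=P$, with $P,Q$ from Lemma 10. The formulas for the $\bar C_k$ are entire in the $\theta^{(l)}$, so we may test injectivity where all $\theta^{(l)}=0$. The differential of $E(P,Q;\cdot)$ at $0$ is
$$\theta\mapsto\tfrac1d\,(Q\,\delta_\theta P-P\,\delta_\theta Q),$$
and that of $E(P,P;\cdot)$ is zero. The differential in question is thus block diagonal, and each block is injective by Lemma 10.

It remains injective at nearby points. These include points where the $v_k$ are linearly independent, and which therefore correspond to maps $A$. This proves Theorem 4. ∎
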